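# Antilocality of the Squared Green's Function and the Linearized Calderón Problem in an Analytic Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=-\Delta_g+Q$ be a formally self-adjoint operator with analytic coefficients on a compact Riemannian manifold of dimension $n\ge 2$ with boundary. Busch, Liimatainen and Uhlmann showed that products of solutions with boundary values supported in an analytic boundary patch span a dense subspace of $L^1$. We give a short proof that uses neither microlocal analysis nor Runge approximation. We test against the squared modulus of a second derivative of the Green's function. A contour integral in the position of the pole turns the resulting identity into a homogeneous Volterra equation, and Cauchy's inequalities show that its solution vanishes. The patch itself need not be analytic, provided the coefficients continue analytically across it.

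## 1 Introduction

Calderón [Ca] asked whether boundary measurements of voltage and current determine the conductivity of a body. He settled the linearized question at a constant conductivity by multiplying harmonic exponentials. On a general manifold such explicit solutions are unavailable, and it is harder to show that products of solutions are complete.

Throughout, $(M,g)$ is a smooth compact Riemannian manifold of dimension $n\ge2$ with smooth boundary, and
$$P=-\Delta_g+Q,$$
where $Q$ has order at most one and smooth, possibly complex, coefficients. The sign convention for $\Delta_g$ plays no role. Our standing assumptions are that $P$ is formally self-adjoint and that $0$ is not a Dirichlet eigenvalue.

We call $P$ *analytic at* $\hat y\in M$ if, in some chart at $\hat y$, the metric and the coefficients of $Q$ are restrictions of functions analytic in a full neighborhood of $\hat y$ in $\mathbb R^n$. In the interior any two such charts are analytically related, because each is analytically related to geodesic normal coordinates.

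For the Euclidean Laplacian, completeness with data on an arbitrary boundary patch was proved in [DKSU]. Sjöstrand and Uhlmann [SU] obtained local recovery near an analytic boundary point for analytic background potentials. Full-data results under structural assumptions on the manifold appear in [GST, KLS]. Uniqueness for nonlinear problems on smooth manifolds has been announced in [OA, CJLT]; we do not use these works. The subject of this paper is the following theorem, due to Busch, Liimatainen and Uhlmann [BLU].

**Theorem 1.1.** *Suppose that $P$ is analytic at every interior point of $M$. Let $\Sigma\subset\partial M$ be open, and suppose that each component of $M$ contains a point of $\Sigma$ at which $P$ is analytic. If $q\in L^\infty(M)$ satisfies*
$$\int_M q\,u_1\overline{u_2}\,dV_g=0\quad\text{for all }u_j\in C^\infty(M)\text{ with }Pu_j=0,\ \operatorname{supp}u_j|_{\partial M}\subset\Sigma, \tag{1.1}$$
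*then $q=0$ almost everywhere.*

In [BLU] the boundary is also assumed to be analytic on $\Sigma$, with coefficients analytic up to it. Then $P$ is analytic at every point of $\Sigma$, so Theorem 1.1 contains their statement. It also contains the theorem of [DKSU] on smooth domains.

The shortest route indicated in [BLU] uses analytic WKB solutions, the inversion of a Fourier integral operator on Sjöstrand's weighted spaces, a watermelon argument, and the microlocal Holmgren theorem. It then passes from local to global by Runge approximation on a family of subdomains, adjusted to avoid Dirichlet eigenvalues. None of these steps occurs below. Apart from basic elliptic theory, we need only the analyticity of solutions and Hadamard's classical form of the fundamental solution.

Let $\dot\Lambda_q^\Sigma$ be the derivative at $t=0$ of the Dirichlet-to-Neumann map of $P+tq$, with inputs and measurements on $\Sigma$. By Green's formula, its sesquilinear form is the integral in (1.1), up to sign. This gives:

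**Corollary 1.2.** *Under the hypotheses of Theorem 1.1, the map $q\mapsto\dot\Lambda_q^\Sigma$ is injective on $L^\infty(M)$.*

Our argument also yields the local recovery theorem of [BLU].

**Theorem 1.3.** *Let $\Sigma\subset\partial M$ be open and let $P$ be analytic at $\hat y\in\Sigma$. If $q\in L^\infty(M)$ satisfies (1.1), then $q=0$ almost everywhere near $\hat y$.*

We do not treat the separate result of [BLU] describing when $\dot\Lambda_q$ is an analytic pseudodifferential operator.

### Sketch of the proof of Theorem 1.1

Attach a small bump to $M$ along $\Sigma$, and let $G$ be the Green's function of the enlarged manifold. By (1.1) and analytic continuation, $\int q(y)G(x,y)\overline{G(z,y)}\,dV_g(y)$ vanishes for $x,z$ in the component of the complement of $\operatorname{supp}q$ that contains the bump. Differentiating and setting $z=x$ gives
$$\int|\partial_{x_n}^2G(x,y)|^2q(y)\,dV_g(y)=0$$
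on that component. We show that this is impossible on one side of a point of $\operatorname{supp}q$, which is an antilocality property of the kernel.

To do so, we average in $x$ over the slice $x_n=t$ against a polynomial, continue in $t$ to a slit disc, and integrate around a circle. The result is a Volterra equation for $q$. Its leading coefficient is nonzero because the kernel is a square.

Several ingredients have precedents. The bump and the continuation of the integral of two Green's functions are taken from [DKSU, §2]. For the Laplacian in $\mathbb R^3$, the function $\int G(x,y)^2q(y)\,dy$ is a Riesz potential, to which the uniqueness theorem of M. Riesz [Ri] applies. This observation is classical in inverse problems; see [Is, Ko] for that circle of ideas. Liess [Li] proved antilocality of complex powers of analytic elliptic operators by pseudodifferential methods. Our contour integral is in the spirit of the action of such operators on holomorphic functions in [BS]. The last estimate is Ovsyannikov's method [Ov], with a weight as in [Wa]; see [Bu] for its use in inverse problems. What is new here is the direct reduction of (1.1) to a Volterra equation, for variable coefficients and in every dimension.

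### Outline of the paper

Section 2 describes the Green's function and states the local result, Theorem 2.5. Section 3 proves it and deduces Theorems 1.1 and 1.3. Appendix A recalls Hadamard's construction.

### 1.1 Notation and definitions

We write $y=(y',y_n)$ and $v\cdot v=\sum v_j^2$ for $v\in\mathbb C^n$. Supports of bounded functions are essential supports, and $\bar Pu=\overline{P\bar u}$. On $S^0$ we use counting measure. The set
$$\Pi_a=\{\lambda:\ 0<|\lambda|\le a,\ |\arg\lambda|\le\pi\}$$
is taken on the Riemann surface of the logarithm, so the two sides of the cut are distinct.

We use two standard facts.

**(E1)** Under the standing assumptions, $P:H^2\cap H_0^1\to L^2$ is invertible. The kernel $G(x,y)$ of its inverse with respect to $dV_g$ is smooth off the diagonal, up to the boundary. It satisfies $G(x,y)=\overline{G(y,x)}$, and for interior $y$ we have $P_xG=\delta_y$ and $G(\cdot,y)=0$ on the boundary. See [Ta, Ch. 5].

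**(E2)** Solutions of a homogeneous linear elliptic equation with analytic coefficients are analytic [Hö, Thm. 8.6.1].

## 2 Constructions with the Green's function

A solution on one component of $M$ extends by zero to a solution on $M$, so we may assume that $M$ is connected. Fix a point $y_0\in\Sigma$ at which $P$ is analytic.

In a corresponding chart centered at $y_0$, write $M=\{y_n\ge\phi(y')\}$ with $\phi$ smooth. Let $\beta\ge0$ be smooth, with $\{\beta>0\}$ a small ball about $0$. Define $\widetilde M$ by replacing $\phi$ with $\phi-\varepsilon\beta$. The metric and the operator extend analytically to the added region, and $P$ remains formally self-adjoint by analytic continuation.

As $\varepsilon\to0$, there are diffeomorphisms $M\to\widetilde M$ under which the pulled-back coefficients converge smoothly to the original ones. Invertibility of $P:H^2\cap H^1_0\to L^2$ is an open condition, so the standing assumptions hold on $\widetilde M$ for small $\varepsilon>0$. Fix such an $\varepsilon$, let $G$ be the Green's function of $\widetilde M$, and put $O=\widetilde M^{\rm int}\setminus M$. This set is open, connected and nonempty.

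For $q\in L^\infty(\widetilde M)$ and $x,z\in\widetilde M^{\rm int}\setminus\operatorname{supp}q$, set
$$F_q(x,z)=\int_{\widetilde M}q(y)\,G(x,y)\overline{G(z,y)}\,dV_g(y).$$

**Lemma 2.1.** *If $q\in L^\infty(M)$ satisfies (1.1) and is extended by zero, then $F_q=0$ on $O\times O$.*

*Proof.* For $x\in O$, the function $u_x=G(\cdot,x)|_M$ is smooth and solves $Pu_x=0$. Its boundary values are supported in the part of $\partial M$ lying over $\operatorname{supp}\beta$, which is a compact subset of $\Sigma$. By (E1), $F_q(x,z)=\int_Mq\,u_z\overline{u_x}\,dV_g=0$. ∎

**Lemma 2.2.** *Let $P$ be analytic at $x,z\in\widetilde M^{\rm int}$. If $x\ne z$, then $G$ is analytic near $(x,z)$. If $x,z\notin\operatorname{supp}q$, then $F_q$ is analytic near $(x,z)$.*

*Proof.* Both functions are annihilated there by $P_x+\bar P_z$, which is elliptic on the product. Apply (E2). ∎

We next describe $G$ near the diagonal. Work in a chart centered at an interior point at which $P$ is analytic. The squared distance $\Theta(x,y)=d_g(x,y)^2$ is analytic near $(0,0)$.

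**Theorem 2.3** (Hadamard [Ha]; see also [Ga, Ch. 5]). *There are functions $U,V$, analytic near $(0,0)$, such that*
$$E=U\Theta^{1-n/2}+V\log\Theta$$
*satisfies $P_xE=\delta_y$. Moreover $U(0,0)\ne0$ if $n\ge3$, and $V(0,0)\neq0$ if $n=2$.*

The classical proof allows complex lower order terms, as can be checked in Appendix A.

Suppose now that $g_{jk}(0)=\delta_{jk}$, and write $dV_g=\mu(y)\,dy$. Define
$$k(x,y)=|\partial_{x_n}^2G(x,y)|^2\mu(y),\qquad \mathcal V=\{v\in\mathbb C^n:\ |v|\le3,\ \operatorname{Re}(v\cdot v)\ge\tfrac12\}.$$
Let $\mathcal N(v)=(v\cdot v)^{1-n/2}$ if $n\ge3$, and $\mathcal N(v)=\log(v\cdot v)$ if $n=2$.

**Lemma 2.4.** *For every sufficiently small $\varrho\in(0,1)$, the kernel $k$ is analytic off the diagonal in $\{|x|,|y|\le4\varrho\}$, and there is a function $h(y,v,\lambda)$, holomorphic near $\{y\in\mathbb C^n:|y|\le\varrho\}\times\mathcal V\times\Pi_\varrho$, with the following properties on that set.*

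1. *$k(y+\lambda v,y)=\lambda^{-2n}h(y,v,\lambda)$ when $y,v$ are real and $\lambda>0$.*
2. *$h$ and $\partial_\lambda h$ are bounded. As $\lambda\to0$, $h$ has a limit $h(y,v,0)$ that is holomorphic in $(y,v)$.*
3. *$k_0(v):=h(0,v,0)$ is a positive multiple of $(\partial_{v_n}^2\mathcal N(v))^2$.*

*Proof.* Analyticity of $k$ follows from Lemma 2.2. Let $\chi$ be a cutoff with small support, equal to $1$ near $0$. For $y$ near $0$ we have $P(\chi E(\cdot,y))=\delta_y+[P,\chi]E(\cdot,y)$. Hence, for $x,y$ near $0$,
$$G(x,y)=E(x,y)+H(x,y),\qquad H(x,y)=-\int G(x,z)\,[P,\chi]_zE(z,y)\,dV_g(z).$$
Here $z$ stays in a compact set away from $0$, so $H$ is analytic near $(0,0)$.

Since $\Theta$ vanishes to second order on the diagonal, $\Theta(y+\lambda v,y)=\lambda^2\gamma(y,v,\lambda)$ with $\gamma$ holomorphic and $\gamma(0,v,0)=v\cdot v$. Thus $\operatorname{Re}\gamma>0$ near $\{0\}\times\mathcal V\times\{0\}$. Evaluating $U,V,H$ at $(y+\lambda v,y)$, we obtain
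$$\lambda^n(\partial_{x_n}^2G)(y+\lambda v,y)=\partial_{v_n}^2\big[U\gamma^{1-n/2}+\lambda^{n-2}(V\log\gamma+H)\big]+2\lambda^n\log\lambda\;\partial^2_{x_n}V.$$
The right side has the form $a+b\,\lambda^2\log\lambda$, with $a,b$ holomorphic near $\{0\}\times\mathcal V\times\{0\}$. By Theorem 2.3, $a(0,v,0)$ is a nonzero multiple of $\partial_{v_n}^2\mathcal N(v)$.

Let $a^*,b^*$ be the holomorphic functions equal to $\bar a,\bar b$ at real points, and put
$$h=\mu(y)\,(a+b\lambda^2\log\lambda)(a^*+b^*\lambda^2\log\lambda).$$
All three properties follow, because $\lambda^2\log\lambda$ and its derivative tend to $0$ as $\lambda\to0$ in $\Pi_\varrho$. ∎

On $\mathbb R^n\setminus\{0\}$, the function $k_0$ is nonnegative and homogeneous of degree $-2n$, and $k_0(0,\dots,0,-1)>0$. Therefore
$$0<c_0:=\int_{\mathbb R^{n-1}}k_0(\xi,-1)\,d\xi<\infty. \tag{2.1}$$

We can now state the local result.

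**Theorem 2.5.** *Let $q\in L^\infty(\widetilde M)$, and let $\Omega\subset\widetilde M^{\rm int}\setminus\operatorname{supp}q$ be an open set with $F_q=0$ on $\Omega\times\Omega$. Let $P$ be analytic at $\hat y\in\widetilde M^{\rm int}$. Suppose that, in a corresponding chart, $\Omega$ contains an open ball whose boundary passes through $\hat y$. Then $\hat y\notin\operatorname{supp}q$.*

## 3 Local injectivity

Assume the hypotheses of Theorem 2.5. Write the ball as $\{\psi<0\}$, with $\psi$ analytic and $d\psi(\hat y)\ne0$. After an affine change of coordinates and a rescaling of $\psi$, we have $\hat y=0$, $g_{jk}(0)=\delta_{jk}$ and $d\psi(0)=dy_n$. Now replace the coordinate $y_n$ by $\psi+|y'|^2$. This preserves $g_{jk}(0)$, and the ball becomes $\{y_n<|y'|^2\}$ near $0$.

Fix $\varrho$ as in Lemma 2.4, so small that this description is valid for $|y|\le4\varrho$. Put
$$K=\{|y'|^2\le y_n\le\varrho^2/4\}\subset\{|y|\le\varrho\},\qquad Z=\{x_n=0,\ |x'|\le2\varrho\},\qquad u=q\,\mathbb 1_K.$$
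The support of $q-u$ misses $Z$. Indeed, $Z\setminus\{0\}\subset\Omega\setminus K$, and $q=u$ almost everywhere near $0$.

Apply $\partial_{x_n}^2\partial_{z_n}^2$ to the identity $F_u=-F_{q-u}$ on $\Omega\times\Omega$, and set $z=x$. For $x$ near $Z$ with $x_n<0$, this gives
$$\int k(x,y)u(y)\,dy=f(x), \tag{3.1}$$
where $f(x)=-\partial_{x_n}^2\partial_{z_n}^2F_{q-u}(x,z)|_{z=x}$. By Lemma 2.2, $f$ is analytic in a full neighborhood of $Z$. We shall deduce from (3.1) that $u$ vanishes near $0$.

### 3.1 Obtaining a Volterra equation

For a polynomial $p$ in $n-1$ variables, $y\in K$ and $0<\sigma\le\varrho/2$, define
$$w_p(y,\sigma)=\int_{|z'|<\varrho}k\big(y+(z',-\sigma),y\big)\,p(y'+z')\,dz'.$$

**Lemma 3.1.** *The function $w_p(y,\cdot)$ extends continuously to $\Pi_{\varrho/2}$, holomorphically in the interior, and $|w_p(y,\sigma)|\le C_p|\sigma|^{-n-1}$ uniformly for $y\in K$. For $0<\tau<\varrho/2$, set*
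$$A_p(y,\tau)=\frac1{2\pi i}\int_{|\sigma|=\tau}(\tau+\sigma)^n\,w_p(y,\sigma)\,d\sigma, \tag{3.2}$$
*with $\arg\sigma$ running from $-\pi$ to $\pi$. There is a finite complex measure $\nu$ on $\{(v,\lambda)\in\mathcal V\times\Pi_2:|\lambda v'|\le2\}$, depending only on $n$, such that*
$$A_p(y,\tau)=\int h(y,v,\tau\lambda)\,p(y'+\tau\lambda v')\,d\nu(v,\lambda),\qquad \int k_0(v)\,d\nu(v,\lambda)=c_0. \tag{3.3}$$

*Proof.* Substitute $z'=\sigma\xi$ where $|z'|<2\sigma$, and use polar coordinates $z'=r\omega$ elsewhere. Lemma 2.4 gives
$$
\begin{aligned}
w_p(y,\sigma)={}&\sigma^{-n-1}\int_{|\xi|<2}h\big(y,(\xi,-1),\sigma\big)\,p(y'+\sigma\xi)\,d\xi\\
&+\int_{2\sigma}^{\varrho}r^{-n-2}\int_{S^{n-2}}h\big(y,(\omega,-\sigma/r),r\big)\,p(y'+r\omega)\,d\omega\,dr .
\end{aligned}\tag{3.4}
$$
The first term is holomorphic in $\sigma\in\Pi_{\varrho/2}$. The integrand of the second is holomorphic in $(r,\sigma)$ for $r\in\Pi_\varrho$ and $|\sigma|<\frac23|r|$, since then $(\omega,-\sigma/r)\in\mathcal V$.

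For complex $\sigma$, let $r$ follow the circular arc in $\Pi_\varrho$ from $2\sigma$ to $2|\sigma|$, and then the real segment from $2|\sigma|$ to $\varrho$. By Cauchy's theorem the path may be deformed within $\{r\in\Pi_\varrho:|r|>\frac32|\sigma|\}$, so this defines a holomorphic continuation. The bound on $w_p$ follows from the boundedness of $h$.

Insert (3.4) into (3.2). The integral over the segment $[2\tau,\varrho]$ is holomorphic in the full disc $|\sigma|<\frac43\tau$, so it contributes nothing. In the remaining terms put $\sigma=\tau e^{i\theta}$ and $r=2\tau e^{i\vartheta}$. The powers of $\tau$ cancel. Writing $\Phi(v,\lambda)=h(y,v,\tau\lambda)\,p(y'+\tau\lambda v')$, we find
$$
\begin{aligned}
A_p(y,\tau)=\frac1{2\pi}\int_{-\pi}^{\pi}(1+e^{i\theta})^ne^{i\theta}\Big[&\,e^{-i(n+1)\theta}\int_{|\xi|<2}\Phi\big((\xi,-1),e^{i\theta}\big)\,d\xi\\
&-i\int_0^\theta(2e^{i\vartheta})^{-n-1}\int_{S^{n-2}}\Phi\big((\omega,-\tfrac12e^{i(\theta-\vartheta)}),2e^{i\vartheta}\big)\,d\omega\,d\vartheta\Big]d\theta .
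\end{aligned}
$$
The right side defines $\nu$ and proves the first identity in (3.3).

For the second identity, apply the same computation to the kernel $k_0(x-y)$ and to $p=1$. In this case $h(y,v,\lambda)=k_0(v)$, so (3.2) equals $\int k_0\,d\nu$. On the other hand, by homogeneity and (2.1),
$$w_1(y,\sigma)=c_0\,\sigma^{-n-1}-\int_\varrho^\infty r^{-n-2}\int_{S^{n-2}}k_0(\omega,-\sigma/r)\,d\omega\,dr .$$
The last term is holomorphic in the disc $|\sigma|<\varrho/2$. Hence (3.2) is the residue of $c_0(\tau+\sigma)^n\sigma^{-n-1}$ at $0$, which is $c_0$. ∎

**Lemma 3.2.** *There is $T_0>0$ such that, for every polynomial $p$ and every $T\in(0,T_0)$,*
$$\int_{y_n<T}u(y)\,A_p(y,T-y_n)\,dy=0. \tag{3.5}$$

*Proof.* Take $x=(x',t)$ in (3.1), with $t<0$ small. Multiply by $p(x')$ and integrate over $|x'|<2\varrho$. The part of the integral with $|x'-y'|<\varrho$ is
$$W(t)=\int u(y)\,w_p(y,y_n-t)\,dy .$$
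The part with $|x'-y'|\ge\varrho$ involves $k$ only near a compact set off the diagonal, and $f$ is analytic near $Z$. So $W$ agrees, for small $t<0$, with a function holomorphic in a disc $|t|<T_0$. Here $T_0\le\varrho^2/4$ can be chosen independently of $p$.

By Lemma 3.1, the integral defining $W$ is holomorphic in this disc slit along $[0,T_0)$. It therefore agrees with that holomorphic function on the whole slit disc, and Cauchy's theorem gives
$$\int_{|t|=T}(T-t)^n\int u(y)\,w_p(y,y_n-t)\,dy\,dt=0 .$$

For $|t|=T$ and $y_n\ge0$ we have $|T-y_n|\le|t-y_n|$, and hence $|T-t|\le2|y_n-t|$. The integrand is thus $O(|y_n-t|^{-1})$, which is integrable over $K\times\{|t|=T\}$. So we may integrate in $t$ first. The variable $\sigma=y_n-t$ then runs over the circle with center $y_n$ and radius $T$.

If $y_n>T$, this circle bounds a disc in $\{\operatorname{Re}\sigma>0\}$, and the integral vanishes. If $y_n<T$, put $\tau=T-y_n$. The circle leads from $\tau e^{-i\pi}$ to $\tau e^{i\pi}$ in $\Pi_{\varrho/2}$, and it can be deformed to $|\sigma|=\tau$. Since $T-t=\tau+\sigma$ and $dt=-d\sigma$, the integral in $t$ equals $-2\pi i\,u(y)A_p(y,\tau)$. This proves (3.5). ∎

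### 3.2 Proof of Theorem 2.5

Let $D_R=\{y'\in\mathbb C^{n-1}:|y'|<R\}$ and $\|p\|_R=\sup_{D_R}|p|$. Choose a bounded representative of $u$ that vanishes outside $K$, and write
$$\langle u_s,p\rangle=\int u(y',s)\,p(y')\,dy' .$$
Only points with $|y'|\le\sqrt s$ contribute to this integral.

Formula (3.3) defines $A_p$ also for complex $y'$, for holomorphic $p$, and for $\tau=0$. It gives
$$A_p(y,0)=c(y)\,p(y'),\qquad c(y)=\int h(y,v,0)\,d\nu(v,\lambda),$$
where $c$ is holomorphic and $c(0)=c_0>0$. Fix $R_0\in(0,\varrho/4]$ such that $|c(y',s)|\ge c_0/2$ for $y'\in D_{2R_0}$ and $0\le s\le R_0$.

Differentiate (3.3) in $\tau$, and use Lemma 2.4(2) and Cauchy's inequality. For $0\le s\le R_0$ and $R'+2\tau<R\le2R_0$, we get
$$\|\partial_\tau A_p(\cdot,s,\tau)\|_{R'}\le\frac{C_1\|p\|_R}{R-R'-2\tau}, \tag{3.6}$$
with $C_1$ independent of $p,s,\tau,R,R'$. Now fix $L\ge8$ so large that $L>16C_1/c_0$ and that $T_1=R_0/L$ satisfies $T_1<T_0$ and $\sqrt{T_1}+2T_1<R_0$.

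For a polynomial $p$, the left side of (3.5) is Lipschitz in $T$. Differentiating it gives, for almost every $T\in(0,T_1)$,
$$\langle u_T,c(\cdot,T)\,p\rangle=-\int_0^T\big\langle u_s,\partial_\tau A_p(\cdot,s,T-s)\big\rangle\,ds. \tag{3.7}$$
Let $\mathcal T\subset(0,T_1)$ be a set of full measure on which (3.7) holds for every monomial. Only the values of $p$ in $D_{R_0}$ enter (3.7). By Taylor expansion, it therefore holds for all $T\in\mathcal T$ and all $p$ holomorphic in some $D_R$ with $R>R_0$.

Put $m(R,s)=R-R_0-Ls$, and define
$$B=\sup\big\{m(R,s)\,|\langle u_s,p\rangle|:\ s\in\mathcal T,\ R\le2R_0,\ m(R,s)>0,\ \|p\|_R\le1\big\},$$
where $p$ is holomorphic in $D_R$. This number is finite because $u$ is bounded.

Let $(T,R,p)$ be one of the triples in the supremum. For $s\in\mathcal T$ with $s<T$, set $m_s=m(R,s)$ and $R'=R-m_s/2$. Since $m_s\ge L(T-s)$ and $L\ge8$,
$$m(R',s)=\frac{m_s}2,\qquad R-R'-2(T-s)\ge\frac{m_s}4 .$$
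Apply (3.7) to $p/c(\cdot,T)$, whose norm on $D_R$ is at most $2/c_0$. The definition of $B$ and (3.6) give
$$|\langle u_T,p\rangle|\le\int_0^T\frac{2B}{m_s}\cdot\frac{4C_1}{m_s}\cdot\frac2{c_0}\,ds\le\frac{16C_1}{c_0L}\cdot\frac{B}{m(R,T)} .$$
Hence $B\le\frac{16C_1}{c_0L}B$, and so $B=0$.

Taking $R=2R_0$, we see that for each $s\in\mathcal T$ the compactly supported function $u(\cdot,s)$ is orthogonal to all polynomials. Thus $u=0$ almost everywhere in $\{y_n<T_1\}$. Since $q=u$ near $0$, we conclude that $0\notin\operatorname{supp}q$. ∎

### 3.3 Proofs of Theorems 1.1 and 1.3

*Proof of Theorem 1.3.* Construct $\widetilde M$ with $y_0=\hat y$, and extend $q$ by zero. The boundary of $M$ is smooth, so $O$ contains a small ball tangent to it at $\hat y$. By Lemma 2.1, Theorem 2.5 applies with $\Omega=O$. ∎

*Proof of Theorem 1.1.* Extend $q$ by zero, and note that $P$ is now analytic at every point of $\widetilde M^{\rm int}$. Let $\Omega$ be the component of $\widetilde M^{\rm int}\setminus\operatorname{supp}q$ that contains $O$. By Lemmas 2.1 and 2.2, $F_q$ is analytic on the connected set $\Omega\times\Omega$ and vanishes on $O\times O$. Hence $F_q=0$ on $\Omega\times\Omega$.

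Suppose that $\Omega\ne\widetilde M^{\rm int}$. Since $\widetilde M^{\rm int}$ is connected, it contains a boundary point of $\Omega$, and every such point lies in $\operatorname{supp}q$. In an analytic chart around one of them, choose $x_1\in\Omega$ close to it. The largest open coordinate ball centered at $x_1$ and contained in $\Omega$ has a point $\hat y\in\partial\Omega\cap\widetilde M^{\rm int}$ on its boundary. Theorem 2.5 gives $\hat y\notin\operatorname{supp}q$, a contradiction. Therefore $\Omega=\widetilde M^{\rm int}$, and $q=0$ almost everywhere. ∎

## Appendix A. Hadamard's fundamental solution

We recall the classical proof of Theorem 2.3, to make clear that it allows complex lower order terms and gives analyticity in the pole.

Let $\mathcal L=\pm P$ have principal part $\sum g^{jk}\partial_j\partial_k$. Use normal coordinates $x=\exp_yz$ with respect to an analytic orthonormal frame. Then $\Theta=z\cdot z$, and the coefficients of $\mathcal L$ are holomorphic in $(y,z)$ near $0$. By the Gauss lemma,
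$$\mathcal L\big(a\,\varphi(\Theta)\big)=\varphi\,\mathcal La+\varphi'\,(4z\cdot\partial_za+\kappa a)+(4\Theta\varphi''+2n\varphi')\,a,$$
where $\kappa(y,z)$ is holomorphic and vanishes at $z=0$. Conjugating $\mathcal L$ by $\exp\big(-\frac14\int_0^1\kappa(y,sz)\,ds/s\big)$, we may assume $\kappa=0$.

Define
$$a_0=1,\qquad a_j(y,z)=-\frac14\int_0^1s^{j-1}(\mathcal La_{j-1})(y,sz)\,ds,$$
so that $4(z\cdot\partial_z+j)a_j=-\mathcal La_{j-1}$. Cauchy's inequalities on $j$ equally spaced nested balls give $|a_j|\le C^jj^{2j}/j!\le (eC)^{j}e^j\,j!$ on a fixed complex neighborhood of $0$.

Put $\varphi_{j,\alpha}=\Theta^{j+\alpha}/\Gamma(j+\alpha+1)$ and $\alpha_0=1-n/2$. The series $E_\alpha=\sum_{j\ge0}a_j\varphi_{j,\alpha}$ converges for small $z\ne0$, uniformly for $\alpha$ near $\alpha_0$. Since $\varphi_{j,\alpha}'=\varphi_{j-1,\alpha}$ and $\Theta\varphi_{j,\alpha}''=(j+\alpha-1)\varphi_{j-1,\alpha}$, we have for $z\ne0$
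$$\mathcal LE_\alpha=4(\alpha-\alpha_0)\sum_{j\ge0}a_j\varphi_{j-1,\alpha}.$$

If $n$ is odd, take $E=E_{\alpha_0}$. If $n$ is even, then $E_{\alpha_0}$ and $\sum a_j\varphi_{j-1,\alpha_0}$ are holomorphic near $0$, because $1/\Gamma$ vanishes at the nonpositive integers. In this case take $E=\partial_\alpha E_\alpha|_{\alpha=\alpha_0}-e_0$. Here $e_0(y,z)$ is a holomorphic solution of $\mathcal Le_0=4\sum a_j\varphi_{j-1,\alpha_0}$, given by the Cauchy–Kovalevskaya theorem with $y$ as a parameter.

In both cases $E$ has the stated form, and $\mathcal LE=0$ for $z\neq0$. The zeros of $1/\Gamma$ are simple, so the leading singularity of $E$ is a nonzero constant multiple of $\mathcal N(z)$. Green's formula on small spheres shows that $\mathcal LE$ is a nonzero constant multiple of $\delta_y$. Normalizing $E$ completes the proof. ∎
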